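# Sharp Deuring–Heilbronn repulsion for $L$-functions of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an explicit Deuring–Heilbronn theorem that needs only a majorant for the logarithmic coefficients and a bound on the critical line. In this generality it is best possible up to an absolute constant. For Dirichlet $L$-functions, it lowers the term $8\theta$ in the exponent of Benli, Goel, Twiss and Zaman to $6\theta$, and a bootstrap lowers it to $4\theta+\varepsilon$. The results apply unconditionally to Rankin–Selberg $L$-functions, for which exceptional zeros have not been excluded. They give a Siegel–Tatuzawa theorem for all cusp forms of bounded degree.

## 1. Introduction

Let $\chi_1$ be a quadratic character modulo $q$ with $L(1-\delta,\chi_1)=0$. Let $\beta+i\gamma$, with $\beta>1/2$ and $|\gamma|\le T$, be another zero of a Dirichlet $L$-function modulo $q$. The Deuring–Heilbronn phenomenon is an inequality
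$$\delta\ \ge\ \frac{c_4}{\log M}\,M^{-(1-\beta)},\qquad\text{that is,}\qquad \beta\le 1-\frac{\log\big(c_4/(\delta\log M)\big)}{\log M}. \tag{1}$$
The smaller $M$ is, the stronger the statement.

### Previous results

Suppose that $A\ge1$ and $0<\theta\le\frac14$, and that every primitive character $\psi$, of conductor $q_\psi\ge1$, satisfies
$$|L(\tfrac12+it,\psi)|\le A\big(q_\psi(1+|t|)\big)^{\theta}. \tag{2}$$
Suppose also that $q>400000$, $T\ge4$ and $Bq^{-\alpha}(\log q)^{-2}<\delta<1/(10\log q)$, where $B\ge1$ and $0<\alpha\le\frac12$. Benli, Goel, Twiss and Zaman [1, Theorem 1.3] prove (1) with
$$c_4=\theta/4,\qquad M=Kq^{8\theta+2\alpha}T^{4\theta},$$
where $K=3\cdot10^{16}A^8B^{-2}e^{8(\log q)^{3/4}}\log^{24}(14A^2q^3)\log^4q$.

Earlier results are due to Linnik, Jutila, Graham, Wang and Pintz (see [15]), and to Thorner and Zaman [17]. Heath-Brown [7] obtained $M=q^{11/12+\varepsilon}$, but only for bounded $T$ and $1-\beta<\log\log\log q/(3\log q)$.

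In 2026, preprints of OpenAI [13] announced that Landau–Siegel zeros of Dirichlet $L$-functions do not exist, and that these functions have no zeros in $\operatorname{Re}s>7/8$. See also [2], and [10] for refinements and for Hecke $L$-functions. Granting the half-plane, the hypothesis of [1] is never met, and the Dirichlet case of the present paper (Corollary 4) becomes trivial too. I neither use nor improve that half-plane. To go beyond it, a repulsion theorem must apply where exceptional zeros are still possible.

As far as I know, they remain possible for self-dual cusp forms on $\mathrm{GL}(n)$ with $n\ge4$, and for general Rankin–Selberg $L$-functions; see [16]. Repulsion results in higher degree are due to Moreno [11], Motohashi [12], Brumley–Thorner–Zaman [3] and Humphries–Thorner [9]. To my knowledge, their exponents are unspecified or very large. Thorner [16] recently used Moreno's result to prove an ineffective Siegel theorem on $\mathrm{GL}(n)$.

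### What is new

- Theorems 1–3 are repulsion theorems in arbitrary degree. Theorems 1 and 2 are sharp in their class, which does contain functions with exceptional zeros (§5).
- Corollaries 5 and 6 apply them to automorphic $L$-functions. These cases are not covered by [10, 13].
- In the setting of [1], the exponent $8\theta+2\alpha$ becomes $6\theta+2\alpha$, with a smaller $K$ and a larger $c_4$. With an effective but unspecified $c_4$, it becomes $4\theta+2\alpha+\varepsilon$.

Writing $\log M=c_1\log q+c_2\log T+c_3$, the Dirichlet case compares as follows.

| | $c_1$ | $c_2$ | $c_3$ | $c_4$ |
|---|---|---|---|---|
| [1], explicit | $10$ | $1$ | $107$ | $1/16$ |
| **here**, explicit | $2.6$ | $1$ | $52$ | $1/14$ |
| [1], $qT$ large | $4/3+\varepsilon$ | $2/3+\varepsilon$ | $0$ | $1/24$ |
| [7], narrow range only | $11/12+\varepsilon$ | – | – | – |
| **here**, $qT$ large | $2/3+\varepsilon$ | $2/3+\varepsilon$ | $0$ | $c(\varepsilon)$ |

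The proofs use no sieve and no power sums. Placing a Fejér kernel on the line through a locally rightmost zero is an idea I take from Heath-Brown [7]. I combine it with a weighted Jensen formula in the tradition of Littlewood and Selberg, and with test functions modelled on those of Odlyzko and Poitou. The Cauchy–Schwarz step in Theorem 3 parallels one in [16]. The main new step is the bootstrap in Theorem 2.

## 2. Results

Call $H$ *of Euler type* if it satisfies two conditions.

1. For $\operatorname{Re}s>1$ we have $H(s)=\exp\int_0^\infty e^{-su}\,d\nu_H(u)$, where $\nu_H$ is a locally finite complex measure on $(0,\infty)$ and the integral converges absolutely.
2. For some integer $k\ge0$ and some real $t_0$, the function $(s-1-it_0)^kH(s)$ is holomorphic and of polynomial growth in $\operatorname{Re}s\ge\frac12$.

The main example is $\log H(s)=\sum_{n\ge2}b_H(n)n^{-s}$, where $\nu_H$ has mass $b_H(n)$ at $\log n$.

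Fix $0<\delta<\frac12$, an integer $m\ge1$, and real numbers $d\ge0$ and $T\ge1$.

Call $H$ *admissible* if it is of Euler type and, for some $0\le k\le m$ and some real $t_0$, the function
$$H^*(s)=H(s)\Big(\frac{s-1-it_0}{s-1+\delta-it_0}\Big)^k$$
is holomorphic in $\operatorname{Re}s\ge\frac12$. Thus any pole is paired with a zero at distance $\delta$. The zeros of $H^*$ in $\operatorname{Re}s>\frac12$ are the *ordinary zeros* of $H$.

Say that $H$ has *size* $R$ if $R\ge1$ and $|H(\frac12+it)|\le R(1+|t|)^d$ for all real $t$.

**Theorem 1.** *Let $F$ and $G$ be admissible, of sizes $P\le Q$ respectively, with $|\nu_G|\le\nu_F$. Let $M\ge e^{20}$ satisfy*
$$M\ge e^{20}\,(PQ/\delta)^2\,(3T+5\log^3M)^{2d}.$$
*Then every ordinary zero $\beta+i\gamma$ of $G$ with $|\gamma|\le T$ satisfies*
$$\delta\ \ge\ \frac1{14m}\,\max\Big\{1-\beta,\ \frac1{\log M}\Big\}\,M^{-(1-\beta)}.$$

Under a Mertens-type bound, the product $PQ$ can be replaced by a maximum.

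**Theorem 2.** *Let $F,G,P,Q$ be as in Theorem 1, and suppose that*
$$\int_0^U(1+u)e^{-u}\,d\nu_F(u)\le\kappa U\qquad(U\ge1). \tag{3}$$
*Put $M=\delta^{-2}\max\{P^4,Q^2T^{2d}\}$. For $0<\varepsilon\le1$ there is an effective $c=c(\varepsilon,\kappa,m,d)>0$ such that every ordinary zero $\beta+i\gamma$ of $G$ with $|\gamma|\le T$ satisfies*
$$\delta\ \ge\ \frac{c}{\log M}\,M^{-(1+\varepsilon)(1-\beta)}.$$

The last theorem needs only a Cauchy–Schwarz inequality between coefficients.

**Theorem 3.** *Let $E,F,G$ be of Euler type and of size $Q$, with logarithms given by ordinary Dirichlet series. Suppose that $F$ is admissible, that $G$ has no pole, and that $E$ has at most a simple pole, at $s=1$. Suppose that $b_E,b_F\ge0$ and $|b_G(n)|^2\le b_E(n)b_F(n)$ for all $n$. Let $M\ge e^{20}$ satisfy*
$$M\ge e^{20}Q^8\delta^{-2}(3T+5\log^3M)^{4d}.$$
*Then every zero $\beta+i\gamma$ of $G$ with $\beta>\frac12$ and $|\gamma|\le T$ satisfies*
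$$\delta\ge \frac{M^{-2(1-\beta)}}{14m\log M}.$$

### Dirichlet $L$-functions

**Corollary 4.** *Let $\chi_1$, $\delta$ and $\beta+i\gamma$ be as at the start of §1, and assume (2).*

(a) *If $M_0\ge e^{20}A^8q^{6\theta}\delta^{-2}$, then (1) holds with $c_4=\frac1{14}$ and $M=M_0(41\,T\log^3M_0)^{4\theta}$.*

(b) *Inequality (1) holds with $M=(A^8(qT)^{4\theta}\delta^{-2})^{1+\varepsilon}$ and an effective $c_4=c(\varepsilon,\theta)>0$.*

(c) *If $q>400000$ and $\delta<1/(10\log q)$, the two rows of the table marked "here" hold. In the second, the threshold for $qT$ comes from Siegel's theorem, as in [1].*

### Automorphic $L$-functions

Fix a number field of degree $r$. Let $\mathfrak F$ be the set of cuspidal automorphic representations of $\mathrm{GL}(n)$, $n\ge1$, over this field whose central character is unitary and trivial on the diagonally embedded positive reals. Write $C(\pi)$ for the analytic conductor, as in [5].

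Let $\pi_1,\pi_2\in\mathfrak F$ satisfy $L(1-\delta,\pi_1\times\tilde\pi_2)=0$. Put $\Pi=\pi_1\boxplus\pi_2$ if $\pi_1\ne\pi_2$, and $\Pi=\pi_1$ otherwise. Let $N$ be the degree of $\Pi$, and let $C=C(\Pi)$ be the product of the conductors of its constituents. Below, $D$ and $c$ are effective positive constants depending only on $\varepsilon$, $r$ and the degrees.

**Corollary 5.** *Let $\rho=\beta+i\gamma$ with $\beta>\frac12$ and $|\gamma|\le T$.*

(a) *Let $\chi\in\mathfrak F$ have degree one, and put $\tau=C(\chi)T^r$. If $\rho\neq1-\delta$ is a zero of $L(s,(\Pi\otimes\chi)\times\tilde\Pi)$, then (1) holds with*
$$c_4=\tfrac1{28},\qquad M=D\big(\delta^{-2}C^{2N}\tau^{N^2/2}\big)^{1+\varepsilon}.$$

(b) *If, in addition, $\pi_1$ and $\pi_2$ are tempered at all finite places, then (1) holds with*
$$c_4=c,\qquad M=\big(\delta^{-2}C^N\max\{C^{N},\tau^{N^2/2}\}\big)^{1+\varepsilon}.$$

(c) *Let $\pi_3\in\mathfrak F\setminus\{\pi_1,\pi_2\}$, and put $N_3=N+\deg\pi_3$ and $C_3=C\cdot C(\pi_3)$. If $\rho$ is a zero of $L(s,\pi_3\times\tilde\Pi)$, then*
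$$\delta\ge\frac{M^{-2(1-\beta)}}{28\log M},\qquad M=D\big(\delta^{-2}C_3^{4N_3}T^{rN_3^2}\big)^{1+\varepsilon}.$$

Taking $\pi_2$ trivial shows that an exceptional zero of one standard $L$-function repels the zeros of all standard $L$-functions over the same field.

**Corollary 6.** *Given $n$, $r$ and $\varepsilon>0$, there is an effective $c>0$ with the following property. For each $\pi_2\in\mathfrak F$ of degree at most $n$, there is at most one $\pi\in\mathfrak F\setminus\{\pi_2\}$ of degree at most $n$ such that $L(s,\pi\times\tilde\pi_2)$ has a real zero $s\ge1-c\,(C(\pi)C(\pi_2))^{-\varepsilon}$.*

This is an effective companion, for real zeros, to the theorem of [16]. Harcos and Thorner [6] proved a result of this type for the character twists of a fixed pair.

## 3. The basic inequality

In this section
$$Y\ge20,\qquad Y\le Z\le2Y,\qquad 10/Y\le b\le\tfrac12,\qquad x=\tfrac12-b.$$
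Let $\xi$ be a centred Gaussian variable of variance $1/16$. Define
$$f(u)=\mathbb E\,\big(1-|u-\xi|/Z\big)_+,\qquad g_b(u)=\frac{u\,f(u)}{\sinh bu},\qquad S_b(H)=\operatorname{Re}\int_0^\infty e^{-u/2}g_b(u)\,d\nu_H(u).$$
For $\rho=\frac12+a+i\gamma$ with $0<a\le\frac12$, define
$$\Psi_b(\rho)=\int_{\mathbb R}f(u)\,\frac{\sinh au}{\sinh bu}\,\cos(\gamma u)\,du .$$

The function $f$ is a triangle function convolved with the density $\frac4{\sqrt{2\pi}}e^{-8u^2}$. Hence it is even, entire and positive definite, and it has Gaussian decay. For real $u$,
$$0\le f(u)\le1,\qquad \int f=Z,\qquad -f''(0)\le \frac{3.2}{Z},\qquad |f(u+i)|\le e^8f(u).$$

The functions $u/\sinh bu$ and $\sinh au/\sinh bu$, for $0<a\le b$, are also positive definite. Indeed, by the product formula for $\sinh$, they are products of factors $c'+c''/(1+b^2u^2/\pi^2j^2)$ with $c',c''\ge0$.

Let $n_\rho$ denote the order of $H$ at $\rho$, which is negative at a pole, and put $z_\rho=\rho-\frac12$. Sums over $\rho$ run over $\operatorname{Re}\rho>\frac12$.

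**Lemma 7.** *If $H$ is of Euler type and of size $R$, then*
$$\sum_\rho n_\rho\Psi_b(\rho)+S_b(H)\le\frac{\log R+d/2}{b}, \tag{4}$$
$$\log|H(\tfrac32)|+\sum_\rho n_\rho\log\Big|\frac{1+\bar z_\rho}{1-z_\rho}\Big|\le\log R+2d. \tag{5}$$

*Proof.* After multiplication by a rational function, $H$ is bounded and holomorphic in $\operatorname{Re}s\ge\frac12$. Consider its canonical factorization [4, Chapter II]. There is no singular mass on the boundary line, because the function is holomorphic there. There is no exponential factor, because $H(\sigma)\to1$ as $\sigma\to\infty$. So the Poisson–Jensen formula holds:
$$\log|H(\tfrac32+it)|=\sum_\rho n_\rho\log\Big|\frac{1+it-z_\rho}{1+it+\bar z_\rho}\Big|+\frac1\pi\int_{\mathbb R}\frac{\log|H(\frac12+iv)|}{1+(t-v)^2}\,dv. \tag{6}$$
The sum and the integral converge absolutely. Taking $t=0$ gives (5), since $\frac1\pi\int\log(1+|v|)(1+v^2)^{-1}dv<2$.

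Define the real even function $h$ by $\int h(t)e^{itu}dt=g_b(u)e^{|u|}$. The right side is integrable and has a derivative of bounded variation, so $h(t)\ll(1+t^2)^{-1}$. The convolution of two Poisson kernels is a Poisson kernel, so we may integrate (6) against $h$ term by term.

The left side of (6) gives $S_b(H)$. With $z_\rho=a+i\gamma$ we have
$$\log\Big|\frac{1+it-z_\rho}{1+it+\bar z_\rho}\Big|=-\int_{\mathbb R}e^{-|u|}\,\frac{\sinh au}{u}\,e^{i(t-\gamma)u}\,du,$$
so the point $\rho$ gives $-n_\rho\Psi_b(\rho)$. The Poisson kernel has Fourier transform $e^{-|u|}$. Therefore the left side of (4) equals
$$\int_{\mathbb R}w(v)\log|H(\tfrac12+iv)|\,dv,\qquad\text{where}\quad w(v)=\frac1{2\pi}\int_{\mathbb R} g_b(u)e^{-iuv}du.$$

Since $g_b$ is positive definite, $w\ge0$. Also $\int w=g_b(0)\le1/b$, and
$$\int v^2w(v)\,dv=-g_b''(0)=\frac{-f''(0)+b^2f(0)/3}{b}\le\frac1{4b}.$$
By Cauchy–Schwarz, $\int|v|w(v)\,dv\le1/(2b)$. Now (4) follows from $\log|H(\frac12+iv)|\le\log R+d|v|$. ∎

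Put
$$I(x)=e^{xZ}\min\{0.6\,Z^2,\ 2.5\,x^{-2}\},$$
with the convention $1/0=\infty$. Since $2.5e<7$,
$$I(x)\le7\ell^2e^{xY}\qquad\text{when } Z=Y+\ell \text{ and } \ell=\min\{Y,1/x\}. \tag{7}$$

**Lemma 8.** *Let $\rho=\frac12+a+i\gamma$ with $0<a\le\frac12$.*

(i) *If $a\le b$, then $\Psi_b(\rho)\ge0$.*

(ii) *If $b-Y^{-2}\le a\le b$ and $\gamma=0$, then $\Psi_b(\rho)\ge Z-2$.*

(iii) *If $a>b$ and $|\gamma|\ge3Y$, then $|\Psi_b(\rho)|\le a/(2Y(3+\gamma^2))$.*

(iv) *For real $t_0$, we have $|\Psi_b(1+it_0)-\Psi_b(1-\delta+it_0)|\le\delta I(x)$.*

*Proof.* Part (i) holds because a product of positive definite functions is positive definite.

For the other parts we use $v\coth v\le1+v$ for $v>0$. By integration it implies
$$\frac{\sinh a_2u}{\sinh a_1u}\le\frac{a_2}{a_1}e^{(a_2-a_1)|u|}\qquad(0<a_1\le a_2). \tag{8}$$

(ii) By (8), $\sinh au/\sinh bu\ge1-(b-a)(1/b+|u|)$. Also $\int|u|f(u)\,du\le Z(Z/3+1/4)$. Hence
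$$\Psi_b(\rho)\ge Z-Y^{-2}Z\,(Y/10+Z/3+1/4)\ge Z-2.$$

(iii) Replace $\cos\gamma u$ by $e^{i|\gamma|u}$ and move the contour to $\operatorname{Im}u=1$. No pole is crossed. We have $|\sinh a(u+i)|^2=\sinh^2au+\sin^2a$ and $\sin a/\sin b\le a/b$. Together with (8), these give
$$|\Psi_b(\rho)|\le e^{8-|\gamma|}\,\frac ab\int f(u)e^{|u|/2}du .$$
For $c\geq0$ we have $\mathbb Ee^{c|\xi|}=2e^{c^2/32}\Phi(c/4)$, where $\Phi$ is the normal distribution function. Hence $\mathbb Ee^{|\xi|/2}<1.11$ and, by Cauchy–Schwarz, $\mathbb E|\xi|e^{|\xi|/2}<0.3$. The last integral is therefore at most $1.11Ze^{Z/2}$, and
$$|\Psi_b(\rho)|\le aY^2e^{8+Y-|\gamma|}\le10Y^4e^{8-2Y}\frac a{3+\gamma^2}.$$
This suffices because $Y\ge20$.

(iv) Use the mean value theorem in $a$, and then $\cosh(u/2)\le e^{x|u|}\cosh bu$. The difference is at most
$$\delta\int f(u)\frac{|u|\cosh(u/2)}{\sinh b|u|}\,du\le\delta\int f(u)\Big(|u|+\frac1b\Big)e^{x|u|}du.$$
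By the two moment bounds and $1/b+0.3\le Z/8$, this is at most
$$2.22\,\delta\int_0^Z\Big(1-\frac vZ\Big)\Big(v+\frac Z8\Big)e^{xv}dv.$$
Using $e^{xv}\le e^{xZ}$ gives the bound $0.6\,\delta Z^2e^{xZ}$. Using $v+Z/8\le9Z/8$ gives the bound $2.5\,\delta x^{-2}e^{xZ}$. ∎

We next rewrite (5) for admissible $H$. For $z=a+i\gamma$ with $0<a\le\frac12$, the function $\log|(1+\bar z)/(1-z)|$ is at least $2a/(3+\gamma^2)$. Its derivative in $a$ has modulus at most $3$, so the pole and its paired zero together contribute at most $3m\delta$ in modulus. Thus, if $m\delta\le1$,
$$\log|H(\tfrac32)|+\sum_{\rho\ \mathrm{ordinary}}\frac{2a}{3+\gamma^2}\le\log R+2d+3. \tag{9}$$

**Proposition 9.** *Let $H$ be admissible and of size $R$, with $k\le m$ as in the definition. Assume*
$$m\delta\le1,\qquad\log R+2d\le Y,\qquad|H(\tfrac32)|\ge e^{-2Y}. \tag{10}$$
*Suppose that $H$ has no ordinary zero with $\operatorname{Re}s>1-x$ and $|\operatorname{Im}s|\le3Y$. Then*
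$$S_b(H)\le\frac{\log R+d/2}b+k\delta I(x)+1.$$
*If $H$ has a real ordinary zero in $[1-x-Y^{-2},1-x]$, then $Z-2$ may be added to the left side.*

*Proof.* Apply (4) and Lemma 8. The pole and its paired zero contribute at least $-k\delta I(x)$. Ordinary zeros with $a\le b$ contribute nonnegatively, and the real zero, if present, contributes at least $Z-2$.

All other ordinary zeros have $|\gamma|>3Y$. By (9) and (10), $\sum a/(3+\gamma^2)\le2Y$. So these zeros contribute at least $-1$ in total. ∎

## 4. Proofs of the theorems

### Choice of a zero

Let $Y\ge20$ and put $V=3T+5Y^3$. Let $\mathcal Z$ be the set of ordinary zeros of $G$. In the proof of Theorem 1, include those of $F$ as well.

Start from the given zero $\beta+i\gamma$. From a current zero $\rho$, move to any $\rho^+\in\mathcal Z$ with
$$\operatorname{Re}\rho^+>\operatorname{Re}\rho+Y^{-2},\qquad |\operatorname{Im}\rho^+|\le|\operatorname{Im}\rho|+3Y,$$
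as long as one exists. All real parts lie in $(\frac12,1]$, so there are fewer than $Y^2/2$ moves. We stop at a zero $\beta'+i\gamma'$ with $\beta'\ge\beta$ and $|\gamma'|\le T+\frac32Y^3$.

Put $x=\max\{0,1-\beta'-Y^{-2}\}$. Let $H(s)$ be $G(s+i\gamma')$ or $F(s+i\gamma')$, according to which function has this ordinary zero. Then:

- $x\le1-\beta$, and $H$ has a real ordinary zero in $[1-x-Y^{-2},1-x]$.
- $H$ has no ordinary zero with $\operatorname{Re}s>1-x$ and $|\operatorname{Im}s|\le3Y$. The same holds for $F$ if its zeros were included in $\mathcal Z$.
- $H$ has size $R=Q(1+T+\frac32Y^3)^d$, and
$$\log R+d\le\log(QV^d). \tag{11}$$

In each proof below we will have $m\delta\le1$ and $\log(QV^d)\le Y/2$. These imply (10) for both $F$ and $H$. Indeed, the middle condition follows from (11). Next, (9) gives $\log F(\frac32)\le Y+3$, and in Theorem 3, (5) gives the same bound for $\log E(\frac32)$. The hypothesis on the coefficients then gives $\big|\log|H(\frac32)|\big|\le Y+3$. Finally, $F(\frac32)\ge1$.

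### Proof of Theorem 1

Put $Y=\log M$ and suppose that the conclusion fails. Choose $H$ and $x$ as above, and set
$$b=\tfrac12-x,\qquad \ell=\min\{Y,1/x\},\qquad Z=Y+\ell.$$
The function $\max\{y,1/Y\}e^{-yY}$ decreases for $y\ge0$, and $x\le1-\beta$. Hence
$$14m\delta\,\ell\,e^{xY}<1. \tag{12}$$
Since $\ell\ge2$, this gives $m\delta\le1$ and $xY\le\log(1/\delta)$. The hypothesis on $M$ now yields
$$bY=Y/2-xY\ge10+\log(PQV^d).$$
In particular, $b\ge10/Y$ and $\log(PQV^d)/b\le Y-20$.

Since $|\nu_H|\le\nu_F$ and $g_b\ge0$, we have $S_b(F)+S_b(H)\ge0$. Add the inequalities of Proposition 9 for $F$ and $H$. By (7) and (11),
$$Y+\ell-2\le\frac{\log(PQV^d)}b+2m\delta I(x)+2\le Y-18+14m\delta\ell^2e^{xY}.$$
This contradicts (12). ∎

### Proof of Theorem 2

The idea is that Theorem 1 controls the sum $S_b(F)$ slightly further left than we need. By (3), the sum on the line we need is then negligible. So we no longer have to add the inequality for $F$, which is what cost the factor $P$.

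Put $x_0=1-\beta$ and $Y_0=\log M>1$. Suppose that
$$\delta Y_0e^{(1+\varepsilon)x_0Y_0}\le c.$$
We derive a contradiction for small $c$. All limits below are as $c\to0$. They are effective and uniform once $\varepsilon,\kappa,m,d$ are fixed. Since $\delta\le c$, we have $m\delta\le 1$ and $Y_0\to\infty$.

Set $\eta=\varepsilon/7$, $Y=(1+\eta)Y_0$ and $Z=(1+\eta)Y$. Note that $(1+\eta)^3\le1+\varepsilon$. For $0\le y\le(1+\eta)x_0$ we therefore have
$$\delta Ye^{yZ}\le2c,\qquad\text{and so}\qquad \delta I(y)=o(Y). \tag{13}$$
In particular $yY\le\log(1/\delta)$. The definition of $M$ then gives
$$(\tfrac12-y)Y\ge\log(QT^d)+\eta Y/4\ge\log(QV^d). \tag{14}$$
Hence $\frac12-y\ge\eta/4\ge10/Y$.

*Step 1: a wider zero-free region for $F$.* Apply Theorem 1 with $(G,Q,T,M)$ replaced by $(F,P,3Y,e^Y)$. This is allowed because $e^Y\ge e^{\eta Y_0}P^4\delta^{-2}$. By (13), $F$ has no ordinary zero with $\operatorname{Re}s\ge1-(1+\eta)x_0$ and $|\operatorname{Im}s|\le3Y$.

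*Step 2: the chosen zero is far from the line $\operatorname{Re}s=1$.* Choose $\beta'$, $H$ and $x$ using only the zeros of $G$. Apply Theorem 1 with $(T,M)$ replaced by $(T+\frac32Y^3,e^{2Y})$. This is allowed because $(PQT^d/\delta)^2\le M^{3/2}$. It gives
$$28m\,\delta Ye^{2(1-\beta')Y}\ge1.$$
Since $\delta Y\le2c$, it follows that $\lambda:=xY\to\infty$.

*Step 3: the sum for $F$ is negligible.* Put $b=\frac12-x$ and $b_1=\frac12-(1+\eta)x$. By Step 1, Proposition 9 applies to $F$ with $b_1$ in place of $b$. With (13) and (14) it gives
$$S_{b_1}(F)\le Y+o(Y)\le2Y.$$
For $u>0$ we have the two bounds
$$e^{-u/2}g_b(u)\le\Big(2u+\frac1b\Big)e^{xu-u}\le\frac4\eta(1+u)e^{xu-u},\qquad g_b(u)\le e^{-\eta xu}g_{b_1}(u).$$
The first uses $v/(1-e^{-v})\le1+v$. The second uses $\sinh b_1u\le e^{-(b-b_1)u}\sinh bu$.

Take $U=(\log\lambda)/(2x)\ge1$. For $u\le U$ use the first bound and (3). For $u>U$ use the second. Then
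$$S_b(F)\le\frac{4\kappa}\eta Ue^{xU}+2Ye^{-\eta xU}=Y\Big(\frac{2\kappa\log\lambda}{\eta\sqrt\lambda}+2\lambda^{-\eta/2}\Big)=o(Y).$$

*Step 4: conclusion.* Apply Proposition 9 to $H$ alone, and use $|S_b(H)|\le S_b(F)$. By (11), (13) and (14),
$$Z-2\le S_b(F)+\frac{\log(QV^d)}b+m\delta I(x)+1\le Y+o(Y).$$
This contradicts $Z=(1+\eta)Y$. ∎

### Proof of Theorem 3

Put $Y=\log M$ and $x_0=1-\beta$, and suppose that $14m\delta Ye^{2x_0Y}<1$. Then $m\delta\le1$ and $2x_0Y\le\log(1/\delta)$. So for $0\le y\le2x_0$,
$$(\tfrac12-y)Y\ge10+\log(Q^4V^{2d}). \tag{15}$$

Apply Theorem 1 to the pair $(F,F)$ with height $3Y$. This is allowed because $9Y+5Y^3\le V^2$. It shows that $F$ has no ordinary zero with $\operatorname{Re}s\ge1-2x_0$ and $|\operatorname{Im}s|\le3Y$.

The function $G$ is admissible with $k=0$. Choose $H$ and $x$ using its zeros, and set
$$b=\tfrac12-x,\qquad b_1=\tfrac12-2x,\qquad \ell=\min\{Y,1/(2x)\},\qquad Z=Y+\ell.$$
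Since $\sinh(b_1u)\sinh(u/2)=\sinh^2bu-\sinh^2xu$, we have $g_b^2\le g_{b_1}g_{1/2}$. By the hypothesis on the coefficients,
$$2|S_b(H)|\le S_{b_1}(F)+S_{1/2}(E).$$
Proposition 9 and (7) give
$$Z-2\le|S_b(H)|+\frac{\log R+d/2}{b}+1,\qquad S_{b_1}(F)\le\frac{\log Q+d/2}{b_1}+7m\delta\ell^2e^{2xY}+1.$$

Now apply (4) to $E$ with parameter $\frac12$. Every zero contributes nonnegatively, and $\Psi_{1/2}(1)=Z$. So $S_{1/2}(E)\le Z+2(\log Q+d/2)$.

Combining these four inequalities with (11) and (15), we obtain
$$Z-7\le\frac{\log(Q^4V^{2d})}{b_1}+7m\delta\ell^2e^{2xY}\le Y-20+\frac\ell2 .$$
This contradicts $Z=Y+\ell$. ∎

## 5. Sharpness

Let $\delta$ be small, and let $2\log(3/\delta)\le y\le1/\delta$. Take $m=1$, $d=0$ and
$$F(s)=\frac{s-1+\delta}{s-1},\qquad G(s)=1-\frac\delta3\int_0^ye^{(1-s)u}du .$$

The measure $e^{-u}d\nu_F$ has density $(1-e^{-\delta u})/u$, so (3) holds with $\kappa=2$. On the interval $((j-1)y,jy]$, where $j\ge1$, this density is at least $\delta/(1+\delta u)\ge\delta/(2j)$.

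Now expand $\log G$ as a power series. The $k$-fold convolution of $\mathbf 1_{[0,y]}$ is at most $y^{k-1}$ and is supported on $[0,ky]$. So, on the same interval, $e^{-u}d|\nu_G|$ has density at most
$$\sum_{k\ge j}\frac1k\Big(\frac\delta3\Big)^ky^{k-1}\le\frac\delta{2j}.$$
Thus $|\nu_G|\le\nu_F$. Both functions are admissible, with sizes $P=1$ and $Q=\delta e^{y/2}$. So we may take $M=e^{y+20}$ in Theorem 1, and $M=e^y$ in Theorem 2.

We have $G(1-x)=0$ exactly when $\delta(e^{xy}-1)/x=3$. This equation has a solution $x\in(1/y,1/2)$, and that solution satisfies
$$\delta\le5xe^{-xy}.$$
Hence Theorem 1 is attained up to an absolute constant factor. Also $xy\to\infty$ as $\delta y\to0$, so the factor $1+\varepsilon$ in Theorem 2 cannot be replaced by any number less than $1$.

This is sharpness within the class of §2. It makes no claim about any particular arithmetic family.

## 6. Proofs of the corollaries

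### Proof of Corollary 4

Let $\beta+i\gamma$ be a zero of $L(s,\chi)$. We may replace $\chi$ and $\chi_1$ by the primitive characters that induce them. Let $\chi'$ be the primitive character inducing $\chi\chi_1$. Put
$$F(s)=\zeta(s)L(s,\chi_1),\qquad G(s)=L(s,\chi)L(s,\chi').$$
Either $G=F$ or $G$ is entire. So both are admissible with $m=1$.

If $\chi_1(p)\ne0$, then $\chi'(p)=\chi(p)\chi_1(p)$. If $\chi_1(p)=0$, then at least one of $\chi(p)$ and $\chi'(p)$ vanishes. In both cases $|\chi(p)^j+\chi'(p)^j|\le1+\chi_1(p)^j$. Hence $|\nu_G|\le\nu_F$.

By (2), we may take $P=A^2q^\theta$, $Q=A^2q^{2\theta}$ and $d=2\theta$. Mertens' theorem gives (3) with an absolute $\kappa$. So (b) follows from Theorem 2.

For (a), put $\mu=\log M_0\ge20$. Then $\log M\le2\mu+\log T$. Hence
$$3T+5\log^3M\le3T+40\mu^3T\le41\mu^3T,$$
and Theorem 1 applies.

Under the hypotheses of [1], we may take $M_0=e^{20}A^8B^{-2}q^{6\theta+2\alpha}\log^4q$. Then $\mu\le4\log(14A^2q^3)$, so the factor that replaces $K$ is smaller than $K$.

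For the explicit row in (c), we use two inputs quoted in [1, §2]. Thorner and Zaman [17] give (2) with $A=3$ and $\theta=\frac14$. Bordignon gives $\delta\ge100q^{-1/2}(\log q)^{-2}$. So we may take $M_0=e^{20}q^{5/2}\log^4q$. For $q>400000$ we have $\mu\le5\log q$, and therefore
$$\log M\le2.5\log q+7\log\log q+\log T+28.6\le2.6\log q+\log T+52.$$
The last step uses $7\log v\le0.1v+22.8$ for $v>0$.

The other row follows from (b), the bound of Petrow and Young [14] (any $\theta>\frac16$ is admissible in (2)), and Siegel's bound $\delta\gg_\varepsilon q^{-\varepsilon}$. ∎

### Proof of Corollary 5

We use three standard facts, all recorded in [5, §3]. Let $\Pi$ and $\Pi'$ be isobaric sums of members of $\mathfrak F$, of degrees $N$ and $N'$.

1. For $\pi,\pi'\in\mathfrak F$, the function $L(s,\pi'\times\tilde\pi)$ is entire unless $\pi'=\pi$. In that case its only pole is a simple one at $s=1$. Away from the pole it has polynomial growth in $\operatorname{Re}s\ge\frac12$.

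2. The convexity bound [5, Lemma 3.2] and the conductor bounds of [5, §3.2] give
$$L(\tfrac12+it,\Pi'\times\tilde\Pi)\ll\big(C(\Pi)^{N'}C(\Pi')^N(1+|t|)^{rNN'}\big)^{1/4+\varepsilon},\qquad C(\Pi\otimes\chi)\ll C(\Pi)C(\chi)^N.$$
The implied constants are effective and depend only on $N,N',r,\varepsilon$.

3. For any isobaric sum $\Sigma$ of unitary cuspidal representations, $\log L(s,\Sigma\times\tilde\Sigma)$ has nonnegative coefficients [8, Lemma a].

Apply fact 3 to the sum of $j$ copies of $\Pi$ and $k$ copies of $\Pi'\otimes|\cdot|^{it}$. This gives
$$j^2b_{\Pi\times\tilde\Pi}(n)+k^2b_{\Pi'\times\tilde\Pi'}(n)+2jk\operatorname{Re}\big(b_{\Pi'\times\tilde\Pi}(n)n^{-it}\big)\ge0 .$$
Varying $j$, $k$ and $t$, we find that
$$|b_{\Pi'\times\tilde\Pi}(n)|^2\le b_{\Pi\times\tilde\Pi}(n)\,b_{\Pi'\times\tilde\Pi'}(n). \tag{16}$$

Now let $\Pi$ be as in the corollary, and put
$$F(s)=L(s,\Pi\times\tilde\Pi),\qquad G(s)=L(s,(\Pi\otimes\chi)\times\tilde\Pi).$$
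Twisting $\Pi$ by $\chi$ does not change $F$. So (16) gives $|\nu_G|\le\nu_F$.

The function $G$ is a product of at most two factors $L(s,(\pi_i\otimes\chi)\times\tilde\Pi)$. Such a factor is entire unless $\pi_i\otimes\chi=\pi_j$ for some $j$. In that case it equals $L(s,\pi_j\times\tilde\Pi)$, which has a simple pole at $1$. It also vanishes at $1-\delta$, because $L(s,\pi_1\times\tilde\pi_2)$ and $L(s,\pi_2\times\tilde\pi_1)$ take conjugate values at real $s$. So $G$ is admissible with $m=2$. The same holds for $F$, which is the case of trivial $\chi$.

By fact 2, we may take
$$P\asymp (C^{2N})^{1/4+\varepsilon},\qquad Q\asymp\big(C^{2N}C(\chi)^{N^2}\big)^{1/4+\varepsilon},\qquad d=rN^2(\tfrac14+\varepsilon),$$
with $P\le Q$. Theorem 1 gives (a) after renaming $\varepsilon$, since the power of $\log M$ is $O(M^\varepsilon)$.

In case (b), all local roots of $F$ have modulus at most $1$. So (3) holds with $\kappa\ll rN^2$, and Theorem 2 applies.

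For (c), take $G=L(s,\pi_3\times\tilde\Pi)$, which is entire, and $E=L(s,\pi_3\times\tilde\pi_3)$. By (16) and fact 2, Theorem 3 applies with $Q\asymp(C_3^{2N_3})^{1/4+\varepsilon}$ and $d=rN_3^2(\frac14+\varepsilon)$. ∎

### Proof of Corollary 6

Let $c<\frac12$. Suppose that $\pi_1\ne\pi_3$ both have such zeros, at $1-\delta$ and $\beta$ respectively. Label them so that $C(\pi_3)\le C(\pi_1)$. Rankin–Selberg $L$-functions do not vanish in $\operatorname{Re}s\ge1$ (Shahidi; see [5, §1]), so $\delta>0$.

From $\delta\le cC^{-\varepsilon}$ we get $C_3\le C^2\le\delta^{-2/\varepsilon}$. So in Corollary 5(c), with $T=1$, we have $M\le\delta^{-J}$ for an effective $J=J(n,r,\varepsilon)$. Since $1-\beta\le c$, that corollary gives
$$28J\,\delta^{1-2Jc}\log(1/\delta)\ge1.$$
As $\delta\le c$, this is false once $c$ is small in terms of $J$. ∎
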